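\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\cN}{{\cal N}}

\begin{document}

\begin{center}
{\Large\bf Chaotic inflation with a rising nonminimal coupling}

\vspace{.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that $m^2\phi^2$ inflation along a supersymmetric flat direction does
not need a small nonminimal coupling $\xi$ if the one-loop running makes $\xi$
increase with the inflaton. From the exact Robertson--Walker equations we
obtain more than 60 e-folds and a graceful exit for arbitrarily large $|\xi|$,
with initial values filling a fixed fraction of the allowed range. At first
order in slow roll, the same running realizes every point of
$0.96\le n_s\le0.98$, $4\times10^{-5}\le r\le0.036$, for any number of e-folds
between 50 and 60. In contrast, a constant coupling and the decreasing coupling
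of Futamase and Tanaka give $n_s<0.96$ whenever $r\le0.036$.
\end{abstract}

\section{Introduction}

Chaotic inflation \cite{linde} with a mass term needs no small self-coupling
if the inflaton is a flat direction of a supersymmetric (SUSY) model. It
remains sensitive to the coupling $\xi{\cal R}\phi^2$, which is required for
renormalization. For constant $\xi$, Futamase and Maeda \cite{fm} found the
condition $|\xi|\lesssim10^{-3}$.

Futamase and Tanaka \cite{ft} proposed to meet this condition through the
running of $\xi$. In a Wess--Zumino model they chose a flow on which $\xi$
decreases from $1/6$ and passes slowly through zero. They required
$8\pi G|\xi|\phi^2<1$ up to $\phi\simeq5M_{Pl}$, and found that a moderately
small Yukawa coupling is enough. Mukaigawa, Muta and Odintsov \cite{mmo}
applied the same criterion to finite gauge theories, with slow running of
either sign. In both works $|\xi|$ is still of order $10^{-3}$ or less when
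inflation starts.

Later studies of constant $\xi$ relaxed the bound only in part. Inflation from
the top of the Einstein frame potential is possible down to
$\xi\sim-10^{-1}$ \cite{sy,lnw}, but the range of good initial conditions
shrinks as $|\xi|$ grows \cite{jt}. The spectrum is a further difficulty. A
negative $\xi$ lowers the tensor-to-scalar ratio $r$, but at small $r$ it also
lowers the spectral index $n_s$ \cite{tg,lnw,tenk,tff}. The combined Planck,
ACT, SPT and BICEP/Keck data give \cite{balk}
\begin{equation}
\begin{array}{lll}
n_s=0.9682\pm0.0032, & r<0.034 & \mbox{(CMB)},\\
n_s=0.9728\pm0.0029, & r<0.035 & \mbox{(CMB and DESI)}.
\end{array}\label{data}
\end{equation}
Known ways to improve the quadratic model use a second rolling field
\cite{kort}, a large radiative correction to the mass \cite{kt}, or a coupling
$\phi{\cal R}$ linear in the inflaton \cite{ps,klr}. The linear coupling fits
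the present data well, as Kallosh, Linde and Roest showed \cite{klr}, but the
phase symmetry of the flat direction forbids it.

In this paper we show that both difficulties can be solved with the fields and
interactions of Ref.~\cite{ft}. That model has two nonminimal couplings, which
were set equal there. If they are kept independent, the coupling of the
inflaton can increase with $\phi$. The unstable point that limits inflation
for negative $\xi$ can then disappear altogether. We derive a lower bound on
the amount of inflation which holds for any size of $\xi$ (Result~1). We then
exclude constant $\xi$ and all the flows of Ref.~\cite{ft} (Result~2), and show
that the rising coupling fits the data (Results~3 and~4).

Flattening a potential by radiative corrections is a known idea. For quartic
potentials it underlies critical Higgs inflation \cite{hkop}, also studied with
a running $\xi$ \cite{egr}, and radiative plateau inflation \cite{bt}. Here the
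Jordan frame potential stays quadratic, and the flattening comes from
$\xi(\phi)$ alone.

\section{Chaotic inflation with field-dependent coupling to gravity}

We set $8\pi G=1$, so that $5M_{Pl}=5/\sqrt G\simeq25$, and take
\begin{equation}
S=\frac12\int d^4x\sqrt{-g}\,
\bigl[F{\cal R}-(\partial\phi)^2-m^2\phi^2\bigr],
\qquad F=1-\xi(\phi)\phi^2 .\label{action}
\end{equation}
The conformal value is $\xi=1/6$. We consider $\phi>0$ and write $y=\phi^2$ and
$\xi^{(j)}=d^j\xi/d(\ln y)^j$. A subscript $y$ denotes $d/dy$. We assume that
$\phi\,\xi$ and $\phi\,\xi^{(1)}$ vanish as $\phi\to0$, and define
\begin{equation}
D=F-2yF_y=1+y\bigl(\xi+2\xi^{(1)}\bigr),\qquad
P=yF+\tfrac32(F-D)^2 .\label{DP}
\end{equation}

Where $F>0$, the metric $Fg_{\mu\nu}$ obeys Einstein's equations with a
canonical scalar $\chi$, given by
$(d\chi/d\phi)^2=1/F+\frac32(d\ln F/d\phi)^2$, and a potential $U$. In our
notation,
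\begin{equation}
\frac{d\chi}{dy}=\frac{\sqrt P}{2yF},\qquad
U=\frac{m^2y}{2F^2},\qquad
\lambda\equiv\frac{d\ln U}{d\chi}=\frac{2D}{\sqrt P},\label{U}
\end{equation}
and
\begin{equation}
\frac{d\lambda}{d\chi}=\frac{4yFD_y}{P}-\frac{2yFDP_y}{P^2}.\label{dlam}
\end{equation}

Two kinds of points can obstruct inflation. At a critical point, $F=0$, the
anisotropic shear diverges \cite{star,frm}. At a stationary point, $D=0$, there
is a de Sitter solution which never ends. For constant $\xi$ both are located
by $|\xi|\phi^2=1$, the criterion of Refs.~\cite{ft,mmo}. For running $\xi$,
however, $D$ contains the extra term $2y\xi^{(1)}$. This term is responsible
for the effects found below.

The slow-roll number of e-folds is
\begin{equation}
N(y)=\int\frac{d\chi}{\lambda}=\int_0^y\frac{P\,dy}{4yFD}.\label{N}
\end{equation}
We continue the integral to $\phi=0$. For $\xi=0$ this convention adds half an
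e-fold, much less than the uncertainty due to reheating.

Throughout, $r$ and $n_s$ mean the first-order slow-roll values $r=8\lambda^2$
and $1-n_s=\lambda^2-2\,d\lambda/d\chi$. They are evaluated at the point $y_*$
where the pivot scale leaves the horizon. We require $F,D>0$ on $[0,y_*]$ and
write $N_*=N(y_*)$. At $y_*$ we introduce
\begin{equation}
\rho=\frac FD,\quad \sigma=-\frac{yD_y}{D},\quad z=\frac yD,\quad
p=\frac{P}{D^2}=\rho z+\tfrac32(\rho-1)^2 .\label{local}
\end{equation}
From Eq.~(\ref{DP}), $yP_y/D^2=p+\frac12(\rho-1)z+3(\rho-1)\sigma$. We insert
this in Eq.~(\ref{dlam}) and eliminate $z$ to obtain
\begin{equation}
r=\frac{32}{p},\qquad
p\,(1-n_s)=2+6\rho-\frac{3(\rho-1)^3}{p}
+4\rho\sigma\Bigl[2+\frac{3(\rho-1)}{p}\Bigr].\label{ns}
\end{equation}
No expansion in $\xi$ has been made.

\section{Running of the two nonminimal couplings}

We take the superpotential $W=\frac g2\Phi_1\sum_{a=1}^n\Phi_{2a}^2$, with soft
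masses $m_1\equiv m$ and $m_2$ of similar size, and nonminimal couplings
$\xi_1\equiv\xi$ and $\xi_2$. The model of Ref.~\cite{ft} is $n=1$. Along the
flat direction $\Phi_1=\phi/\sqrt2$, $\Phi_{2a}=0$, each $\Phi_{2a}$ has mass
squared $\mu^2=g^2\phi^2/2$. As in Ref.~\cite{ft}, we hold the phase of
$\Phi_1$ fixed.

Let us recall where the running comes from. In the DeWitt--Schwinger expansion
\cite{bd}, a real degree of freedom with operator $-\Box+\mu^2+\eta{\cal R}$
adds
\[
\pm\frac{1}{64\pi^2}\bigl[\mu^2+(\eta-\tfrac16){\cal R}\bigr]^2\ln\mu^2
\]
to the potential. Each multiplet has two bosonic degrees of freedom with
$\eta=\xi_2$ and two fermionic ones with $\eta=1/4$. The $\mu^4$ terms cancel,
and the term linear in ${\cal R}$ is
$\frac12\kappa(2\xi_2-\frac12){\cal R}\phi^2\ln\phi^2$, where
$\kappa=ng^2/32\pi^2$. Together with the wave function factor
$1-\kappa\ln\phi^2$, this gives
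\begin{equation}
\frac{d\xi}{d\ln\phi^2}=\kappa\Bigl(\xi+2\xi_2-\frac12\Bigr)\equiv b .
\label{rg}
\end{equation}
For $n=1$ this is the renormalization group equation of Ref.~\cite{ft}.

With the choice $\xi_2=\xi$, Ref.~\cite{ft} obtained the flows
\begin{equation}
\xi=\frac16+\frac{A}{1-a_0\ln(\phi^2/\mu_0^2)},\qquad a_0>0,\label{ftflow}
\end{equation}
and used $A=-1/6$. On these flows $b<0$ whenever $|\xi|$ is small. Nothing
forces the two couplings to be equal, however, and $b$ is positive when
$\xi_2>\frac14-\frac12\xi$.

Over a unit interval of $\ln\phi^2$ the relative changes of $m^2$ and $b$ are of
order $\kappa$. They vanish in the limit $\kappa\to0$ at fixed $b$, and
$\kappa\simeq3\times10^{-4}$ for $ng^2=0.1$. We neglect them. Our model is thus
the action (\ref{action}) with
\begin{equation}
\xi(\phi)=b\ln\frac{\phi^2}{M^2},\qquad b>0,\label{model}
\end{equation}
where $M$ is the point at which $\xi$ vanishes.

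It is convenient to define
\begin{equation}
\phi_0=e^{-3/2}M,\qquad x=\frac{\phi^2}{\phi_0^2},\qquad
\beta=b\phi_0^2,\qquad \delta=1-\beta,\qquad c=\frac32+\frac1{4b}.
\end{equation}
Then
\begin{equation}
F=1+\beta x(3-\ln x),\qquad D=\delta+\beta h(x),\qquad h(x)=1-x+x\ln x ,
\label{FD}
\end{equation}
from which
\begin{equation}
F-D=2\beta x(2-\ln x),\qquad F+D=2+2by,\qquad D_y=b\ln x .\label{ids}
\end{equation}
The function $F$ is concave in $y$ and has a single zero, at $\phi_c>M$. The
function $h$ is convex and has its minimum $h=0$ at $x=1$. Hence $\delta$ is
the minimum of $D$, and {\em there is no stationary point if $\delta>0$}.
Note that $|\xi|\phi^2=3\beta$ at $\phi_0$, so the old criterion would reject
all models with $\beta>1/3$ in which the inflaton passes through $\phi_0$.

Three facts will be used repeatedly. First, for $0\le x\le1$,
\begin{equation}
\tfrac12(1-x)^2\le h(x)\le\frac{(1-x)^2}{1+x},\label{hb}
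\end{equation}
since $h''\ge1$ and $\ln x\le2(x-1)/(x+1)$ there. Second, $F$ and $F-D$ are
positive and increasing for $0<x\le e$. Thus $P_y>0$, and for $D\ge0$
Eq.~(\ref{dlam}) gives
\begin{equation}
\frac{d\lambda}{d\chi}\le\frac{4yF}{P}\,b\ln x\qquad(x\le e).\label{dlb}
\end{equation}
Third, the integrand of Eq.~(\ref{N}) equals $(1+3F_y)/4D-3F_y/4F$. Since
$F_y=2b-D_y$,
\begin{equation}
N=\frac{1+6b}{4}\int_0^y\frac{dy}{D}-\frac34\ln(FD)
=c\beta\int_0^x\frac{dx}{D}-\frac34\ln(FD).\label{Nb}
\end{equation}
The first form also holds for constant $\xi$, with $b=0$, where it reproduces
the formula of Ref.~\cite{lnw}.

\section{Condition for sufficient inflation}

In this section we make no slow-roll approximation. We consider a spatially
flat Robertson--Walker region which expands in the Einstein frame, with scale
factor $a$. Let $\cN=\ln a$ and $u=-d\chi/d\cN$. The Friedmann and
Klein--Gordon equations give
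\begin{equation}
\frac{du}{d\cN}=\Bigl(3-\frac{u^2}{2}\Bigr)(\lambda-u).\label{ueq}
\end{equation}
The kinetic fraction of the energy is $u^2/6$, and the expansion accelerates
when $u^2<2$. We denote the values at $\phi_0$ by $\chi_0$ and $\lambda_0$, and
put
\begin{equation}
\bar u(\chi)=\min\Bigl\{\sqrt3,\;2\lambda_0+\tfrac34(\chi-\chi_0)\Bigr\}
\qquad(\chi\ge\chi_0).
\end{equation}

\begin{result}
Consider the model (\ref{model}).

(a) All solutions starting in $|\phi|<\phi_c$ tend to $\phi=0$ if and only if
$\delta>0$, that is $bM^2<e^3$.

(b) Let $0<\delta\le\frac12$, and let the initial data satisfy one of the
following:
\begin{itemize}
\item[(i)] $1\le x\le\frac43$ and $0\le u\le\bar u$, with $b>0$ arbitrary;
\item[(ii)] $\phi_0\le\phi<\phi_c$ and $u\le\bar u$, with $b\le10^{-2}$.
\end{itemize}
Then the solution has an uninterrupted period of accelerated expansion with
\begin{equation}
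\Delta\cN\;\ge\;N(\phi_0^2)-\frac52\;\ge\;
c\,\sqrt{\frac\beta\delta}\,\arctan\sqrt{\frac\beta\delta}\;-3 .\label{main}
\end{equation}
\end{result}

To prove (a), note that $\chi$ and $U$ both diverge as $\phi\to\phi_c$. The
energy $E=\dot\chi^2/2+U$ obeys $\dot E=-3H\dot\chi^2$, with $H=\sqrt{E/3}$.
The solution therefore stays in a compact part of phase space, away from the
critical point. By LaSalle's invariance principle it approaches the set where
$\dot\chi=dU/d\chi=0$. For $\delta>0$ this set is the origin. For $\delta\le0$,
$D$ has a zero at some $x\le1$, and a field at rest there remains at rest.

We prove (b) in three steps. On $1\le x\le e$ we have $D\le1$ and
$F-D\ge4\beta\ge2$, and at $x=1$ we have $D\le\frac12$. Since
$\lambda\le\sqrt{8/3}\,D/(F-D)$, it follows that
\begin{equation}
\lambda<0.82\quad(1\le x\le e),\qquad\lambda_0<0.41 .\label{lsmall}
\end{equation}

{\em Step 1: the field passes $\phi_0$ with $u\le2\lambda_0$.}
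We first check two properties in the range of $\phi$ specified by (i) or (ii):
$\lambda<\sqrt3$ everywhere, and $d\lambda/d\chi<3/8$ on the sloping part of
$\bar u$.

In case (i) the first property is Eq.~(\ref{lsmall}). For the second we use
Eq.~(\ref{dlb}) with $P\ge\frac32(F-D)^2$ and $F/\beta x\le5$:
\[
\frac{d\lambda}{d\chi}\le\frac23\,\frac{F}{\beta x}\,
\frac{\ln x}{(2-\ln x)^2}<0.33\qquad(1\le x\le\tfrac43).
\]

In case (ii) we have $y\ge\beta/b\ge50$, so Eq.~(\ref{ids}) gives
$3D<6+6by<y$. Hence $P-\frac32D^2=F(y-3D+\frac32F)>0$, which means
$\lambda^2<8/3$. On $1\le x\le e$, Eq.~(\ref{dlb}) gives
$d\lambda/d\chi\le4b<3/8$. On the same interval
$F\le1+2e\beta\le(2+2e)\beta$ and $d\chi\ge d\phi/\sqrt F$, so its length in
$\chi$ is at least
\[
\frac{\sqrt e-1}{\sqrt{(2+2e)\,b}}>2.37>\frac4{\sqrt3}.
\]
It therefore contains the whole sloping part, and $\bar u=\sqrt3$ for $x\ge e$.

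Now suppose that $u=\bar u$ at some time. On the flat part of $\bar u$,
Eq.~(\ref{ueq}) gives $du/d\cN<0$. On the sloping part $\lambda\le\bar u/2$,
and
\[
\frac{d(u-\bar u)}{d\cN}
=\Bigl(3-\frac{\bar u^2}2\Bigr)(\lambda-\bar u)+\frac34\bar u
<-\frac32\cdot\frac{\bar u}2+\frac34\bar u=0 .
\]
The inequality is strict because $\lambda<\bar u/2$ for $\chi>\chi_0$, while
$\bar u<\sqrt3$ at $\chi_0$. Thus $u\le\bar u$ is preserved. The condition
$u\ge0$ is also preserved, since $\lambda>0$, so in case (i) the field stays at
$x\le\frac43$. By (a) it eventually moves below $\phi_0$, and it does so with
$0\le u\le2\lambda_0$. We set $\cN=0$ at that time.

{\em Step 2: comparison with slow roll.}
For $x\le1$ we have $d\lambda/d\chi\le0$ by Eq.~(\ref{dlb}). The ratio
$v=u/\lambda$ then obeys
\begin{equation}
\frac{dv}{d\cN}=\Bigl(3-\frac{u^2}2\Bigr)(1-v)+v^2\frac{d\lambda}{d\chi}
\le\Bigl(3-\frac{u^2}2\Bigr)(1-v),\label{veq}
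\end{equation}
so $v\le2$ is preserved. Let $y_f<\phi_0^2$ be the point where
$\lambda=1/\sqrt2$. Until the field reaches it we have $u\le2\lambda<\sqrt2$.
The expansion is then accelerated and $3-u^2/2>2$, so Eq.~(\ref{veq}) gives
$v\le1+e^{-2\cN}$. Since $dN/d\cN=-v$,
\[
N(\phi_0^2)-N(y_f)=\int v\,d\cN\le\Delta\cN+\tfrac12 .
\]

{\em Step 3: the two end points.}
For $x\le1$, $P/y=F+6b\beta x(2-\ln x)^2$ increases and $D$ decreases with $y$.
Hence $y\lambda^2=4D^2y/P$ decreases, and $y\lambda^2\ge y_f/2$ for $y\le y_f$.
Using $D\le F$, we find
\[
N(y_f)=\int_0^{y_f}\frac DF\,\frac{dy}{y\lambda^2}\le2 .
\]
This proves the first inequality in Eq.~(\ref{main}). The second follows from
Eq.~(\ref{Nb}) with $h\le(1-x)^2$ and with $FD=\delta(4-3\delta)\le\frac54$ at
$x=1$. This completes the proof.

\medskip
The Jordan frame scale factor is $a/\sqrt F$, and $F$ decreases during this
period. The number of Jordan frame e-folds is therefore at least as large.

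For $b\le3\times10^{-3}$, Eq.~(\ref{main}) gives $\Delta\cN>63$ for every
$\delta\in(0,\frac12]$. The field may start at rest anywhere in the upper 77\%
of the interval $0<\phi<\phi_c$. For $\phi\ge M/e$ it may start with any
kinetic energy up to the potential energy. Points arbitrarily close to the
critical point are included.

For any $b$, however large, Eq.~(\ref{main}) gives $\Delta\cN>69$ if
$0<\delta\le10^{-3}$. Inflation then takes place at
\begin{equation}
\xi\simeq-3b,\qquad\phi\simeq b^{-1/2}.
\end{equation}
Neither $|\xi|\lesssim10^{-3}$ nor $\phi\gtrsim5M_{Pl}$ is necessary. Since
$F<0$ at $x=22.1$ for $\beta\ge\frac12$, the interval in (i) covers more than
3\% of $0<\phi<\phi_c$, uniformly in $b$ and $\delta$.

\section{Condition from the perturbation spectrum}

Whether the spectrum can agree with Eq.~(\ref{data}) depends on the curvature
of $D$,
\begin{equation}
yD_{yy}=\xi^{(1)}+3\xi^{(2)}+2\xi^{(3)}.\label{curv}
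\end{equation}
Case (I) is an arbitrary running with $D_{yy}\le0$. Case (II) is the model
(\ref{model}), for which $yD_{yy}=b>0$.

\subsection{case (I)}

\begin{result}
Let $\xi(\phi)$ be any function for which $D$ is concave in $y$ on $[0,y_*]$.
If $N_*\le60$ and $r\le0.036$, then $n_s<0.96$.
\end{result}

A concave function lies between its chord and its tangent. Since $D(0)=1$, for
$0\le t\le1$ we have
\begin{equation}
1-t(1-D_*)\le D(ty_*)\le D_*[1+\sigma(1-t)].\label{chord}
\end{equation}
We integrate $\frac{d}{dy}[(F-1)/\sqrt y]=(1-D)/2y^{3/2}$ and use the left
inequality:
\[
F_*=1+\frac12\int_0^1[1-D(ty_*)]\,t^{-3/2}dt\le2-D_* .
\]
The right inequality at $t=0$ gives $1/D_*\le1+\sigma$. Inserted in
Eq.~(\ref{N}) with $P\ge yF$, it also gives $N_*\ge z\ell/4$, where
$\ell=\ln(1+\sigma)/\sigma$ is a decreasing function of $\sigma$. The
hypotheses thus imply
\begin{equation}
\rho\le1+2\sigma,\qquad z\le\frac{240}{\ell},\qquad p>888.8 .\label{three}
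\end{equation}

Suppose first that $\rho\ge1$. Then $\sigma\ge0$ and
$p\le240(1+2\sigma)/\ell+6\sigma^2$. The right side increases with $\sigma$ and
is less than $885$ at $\sigma=\frac56$. Hence $\sigma>\frac56$. In
Eq.~(\ref{ns}) the two terms proportional to $1/p$ have a nonnegative sum,
because $\sigma\ge(\rho-1)/2$. Moreover
$p/\rho\le z+\frac32(\rho-1)\le z+3\sigma$. Therefore
\[
1-n_s\ge\frac{Q}{240/\ell+3\sigma},\qquad Q=\frac2{1+2\sigma}+6+8\sigma .
\]
The product
\[
\ell Q=\frac{8(1+\sigma)\ln(1+\sigma)}{\sigma}-\frac{4\ln(1+\sigma)}{1+2\sigma}
\]
increases with $\sigma$. Indeed, the derivative of the first term is
$8[\sigma-\ln(1+\sigma)]/\sigma^2\ge4/(1+\sigma)$, and that of the subtracted
term is at most $4/(1+\sigma)$. At $\sigma=\frac56$ we have $\ell Q>9.758$.
Since $3\sigma/Q\le\frac38$,
\[
\frac1{1-n_s}\le\frac{240}{9.758}+\frac38<25 .
\]

Suppose next that $\rho<1$. Then $p\le240/\ell+\frac32$, so $\ell<0.271$ and
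$\sigma>8$. Equation~(\ref{ns}) gives $p(1-n_s)\ge7.98\rho\sigma$, and
Eq.~(\ref{local}) gives $\rho z\ge0.998p$. Hence
$1-n_s\ge7.96\,\sigma/z\ge7.96\ln9/240>0.07$. This completes the proof.

\medskip
Result~2 covers every constant $\xi$, for which $D$ is linear. It also covers
the flows (\ref{ftflow}) with $A\le0$, since all terms of Eq.~(\ref{curv}) are
then nonpositive below the Landau pole. The flows with $A>0$ have $D>1>F$ and
$yF\le y(1-y/6)\le\frac32$, so that $p\le3$ and there is no slow roll. Thus no
Yukawa coupling and no renormalization point brings the flows of Ref.~\cite{ft}
to $n_s\ge0.96$ with $r\le0.036$ and $N_*\le60$. The value $0.96$ lies
$2.6\sigma$ and $4.4\sigma$ below the two measurements in Eq.~(\ref{data}).

The bound is nearly sharp. A constant $\xi\simeq-2.6\times10^{-3}$, with
$\sigma=0.85$, $\rho=2.7$ and $z=330$, gives $N_*=59.9$, $r=0.0357$ and
$n_s=0.959$.

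\subsection{case (II)}

\begin{result}
For any numbers
\[
0.96\le n_s\le0.98,\qquad 4\times10^{-5}\le r\le0.036,\qquad 50\le N_*\le60,
\]
there are $b>0$, $M$ and $y_*$ for which the model (\ref{model}) has exactly
these values.
\end{result}

We construct a curve of models with the given $n_s$ and $r$, and then vary
$N_*$ along it. Fix $p=32/r$ and let $\rho$ range over $[1,\rho_\infty]$, where
$\rho_\infty=1+\sqrt{2p/3}$ lies between 25 and 732. Equations~(\ref{local})
and (\ref{ns}) are linear in $z$ and $\sigma$, and determine them as continuous
functions of $\rho$. We have $z>0$ except at $\rho_\infty$, where $z=0$. We also
have $\sigma>-1$, since otherwise Eq.~(\ref{ns}) would give
$p(1-n_s)\le2-2\rho\le0$. Put
\[
k=\tfrac14(\rho-1-2\sigma).
\]

At $\rho=1$ we have $\sigma=p(1-n_s)/8-1>0$, so $k<0$. At $\rho_\infty$,
Eq.~(\ref{ns}) becomes
\[
\tfrac32(\rho-1)^2(1-n_s)=4+4\rho+\frac{8\rho^2\sigma}{\rho-1},
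\]
which implies
\begin{equation}
-\tfrac12<\sigma<0.0075(\rho-1),\qquad 5<k<183 .\label{endb}
\end{equation}
Let $\rho_1$ be the largest zero of $k$ in $[1,\rho_\infty]$.

For $\rho_1\le\rho<\rho_\infty$ we define
\begin{equation}
D_*=\frac1{1+\sigma+k},\quad y_*=zD_*,\quad b=\frac kz,\quad
\xi(\phi)=\frac{1-\rho D_*}{y_*}+b\ln\frac{y}{y_*}.\label{inv}
\end{equation}
For $\rho>\rho_1$ this has the form (\ref{model}). Substitution in
Eq.~(\ref{DP}) gives
\[
F(y_*)=\rho D_*,\qquad D(ty_*)=D_*\bigl[1+\sigma(1-t)+kh(t)\bigr].
\]
Thus $D>0$ on $[0,y_*]$, and $F>0$ there by concavity. The model has the
prescribed $\rho$, $\sigma$ and $z$, and hence the prescribed $n_s$ and $r$. By
Eq.~(\ref{Nb}), its number of e-folds is
\begin{equation}
N_*(\rho)=\frac{z+6k}{4}\int_0^1\frac{dt}{1+\sigma(1-t)+kh(t)}
+\frac34\ln\frac{(\rho+3+2\sigma)^2}{16\rho}.\label{Nrho}
\end{equation}
This expression is continuous on the closed interval $[\rho_1,\rho_\infty]$.

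At $\rho_1$ the coupling is constant, so Result~2 gives $N_*(\rho_1)>60$. At
$\rho_\infty$ we put $w=1-t$ and $s=\sqrt{2k}$, so that $3<s<19.14$. By
Eqs.~(\ref{hb}) and (\ref{endb}), and because $sw\le1+kw^2/2$,
\[
1+\sigma w+kh\ge1-\frac w2+\frac{kw^2}2
\ge\Bigl(1-\frac1{2s}\Bigr)\Bigl(1+\frac{kw^2}2\Bigr).
\]
Extending the integral to $w=\infty$, we obtain
\[
N_*(\rho_\infty)\le\frac32\,\frac{\pi s^2}{2s-1}
+\frac34\ln\frac{(1.015\rho_\infty+3)^2}{16\rho_\infty}<46.4+3.0<50 .
\]
Here both terms are increasing, and we evaluated them at $s=19.14$ and
$\rho_\infty=732$. Every $N_*$ in $[50,60]$ is therefore attained at an
interior point, where $0<b<\infty$. This completes the proof.

\medskip
The region of Result~3 contains the prediction $n_s=0.974$, $r=0.0092$,
$N_*=60$ of the linear coupling \cite{klr}. Result~3 does not fix the sign of
$\delta$, so some of its models have a stationary point beyond $y_*$. We now
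show that the data can be fitted with $\delta>0$ and with $|\xi|$ as large as
we wish.

\begin{result}
For every $b\ge\frac1{10}$, every $n_s\in[0.96,0.98]$ and every
$N_*\in[50,60]$, there is a $\delta\in(0,0.04)$ for which the model
(\ref{model}) has these values of $n_s$ and $N_*$, together with
\[
r<0.01,\qquad\xi(\phi_*)\le-3b,\qquad\phi_*<b^{-1/2}.
\]
\end{result}

Here $\frac32<c\le4$. We work at $x\le1$ and $0\le\delta<1$, and write
$N(x,\delta)$ for Eq.~(\ref{Nb}). For $x'\le x$ we have
$D(x')\ge D(x)+\beta(x-x')^2/2$. Since $F\ge1$,
\[
N(x,\delta)\le\frac{c\pi}{\sqrt{2D}}+\frac34\ln\frac1D .
\]
The right side decreases with $D$ and is less than $48.4$ at $D=c^2/400$.
Therefore $N_*\ge50$ implies
\begin{equation}
\delta\le D_*<\frac{c^2}{400}\le0.04 .\label{Dsmall}
\end{equation}
By Eq.~(\ref{ids}), $F_*-D_*\ge2(1-D_*)>1.92$. Hence
$r\le\frac{64}3D_*^2/(F_*-D_*)^2<0.01$.

The function $N(1,\delta)$ diverges as $\delta\to0$ and is below 50 at
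$\delta=c^2/400$. Let $\delta_1$ be the smallest root of $N(1,\delta)=N_*$.
Since $N$ is continuous and strictly increasing in $x$, the equation
$N(x,\delta)=N_*$ has a unique solution $x_*\le1$, continuous on
$0\le\delta\le\delta_1$. We compare $n_s$ at the two ends.

At $\delta_1$ we have $x_*=1$, $\sigma=0$, $F=1+3\beta$ and
$P\ge16c\beta^2$. Equations~(\ref{ns}) and (\ref{Dsmall}) give
\[
1-n_s\le\frac{\delta(2\delta+6F)}{P}\le\frac{3\delta}{2c\beta^2}<0.017 .
\]

At $\delta=0$ we use the upper bound in Eq.~(\ref{hb}), together with
$FD\le4$. With $w=1-x$,
\[
N(x,0)\ge c\Bigl(\frac2w-2+\ln w\Bigr)-\frac34\ln4 .
\]
For $w=c/40$ and $c\le4$ the right side exceeds 61. Hence
$L\equiv-\ln x_*\ge1-x_*>c/40$. Since $F-D\le F$, we also have
\[
\frac P{yF}\le1+\frac{3(F-D)}{2y}=b(4c+3L).
\]
Equation~(\ref{dlb}) then gives
\[
1-n_s\ge-2\frac{d\lambda}{d\chi}\ge\frac{8L}{4c+3L}>0.049 .
\]

Every $n_s\in[0.96,0.98]$ is thus attained at some $\delta\in(0,\delta_1)$. The
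bounds on $\xi(\phi_*)$ and $\phi_*$ follow from $x_*\le1$. This completes the
proof.

\medskip
As an example with weak running, take
\begin{equation}
b=4\times10^{-3},\qquad\delta=0.4,\qquad x_*=0.8 .
\end{equation}
By Eq.~(\ref{rg}) this $b$ follows from $ng^2=0.1$ and $\xi_2\simeq6.6$. We have
$M=54.9$, $y_*=120$, $\xi(\phi_*)=-0.013$, $D_*=0.4129$ and $F_*=2.5471$. Thus
$\rho=6.169$, $\sigma=0.2594$ and $p=1833$, and Eq.~(\ref{ns}) gives
\begin{equation}
n_s=0.972,\qquad r=0.017 .
\end{equation}
These agree with both lines of Eq.~(\ref{data}).

The number of e-folds is $N_*=64\int_0^{0.8}dx/(\frac23+h)-0.04$. The integrand
is increasing, and its values at $x=0,0.1,\dots,0.8$ are
\[
0.600,\ 0.748,\ 0.874,\ 0.995,\ 1.111,\ 1.219,\ 1.315,\ 1.395,\ 1.453 .
\]
The lower and upper sums give $52<N_*<59$, and Simpson's rule gives
$N_*\simeq55.6$. The amplitude $A_s=2U/3\pi^2r=2.1\times10^{-9}$ fixes
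$m\simeq1.9\times10^{13}$~GeV. Result~1 guarantees more than 66 e-folds for all
the initial data in (ii).

\section{Conclusions and Discussion}

We have shown that the direction of the running decides whether quadratic
inflation along a flat direction is viable. A constant coupling and the flows
of Ref.~\cite{ft} cannot reach $n_s\ge0.96$ with $r\le0.036$ and $N_*\le60$. A
rising coupling reaches every point with $0.96\le n_s\le0.98$ and
$4\times10^{-5}\le r\le0.036$. It arises in the same Wess--Zumino model when
$\xi_2>\frac14-\frac12\xi$. For $bM^2<e^3$ it also removes the unstable point,
and the condition $|\xi|\lesssim10^{-3}$ is replaced by the bound (\ref{main}),
which can be met at any strength of the coupling.

Some adjustment of parameters remains, since $M$ must be correlated with $b$.
Our sufficient condition for 60 e-folds leaves $M^2$ free within a factor of
two for $b\le3\times10^{-3}$. For large $b$ it fixes $M^2$ to about one part in
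$10^3$.

With two parameters the model accommodates $n_s$ and $r$ rather than predicting
them. A further test is the running $\alpha_s$ of the spectral index, for which
we have only leading-order estimates. For weak running and small $r$ we have
$dy/dN\simeq4D$ and $1-n_s\simeq6D/y-8D_y$. This gives
$\alpha_s\simeq-8(3+3\sigma+4k)/z^2$, or $-8\times10^{-4}$ in the example. For
large $b$ the potential is close to an inflection point, and the known formulae
for that case \cite{bdkms} give $\alpha_s\simeq-2\times10^{-3}$. Both values
are within two standard deviations of $\alpha_s=0.0062\pm0.0052$ \cite{act}. A
confirmed positive $\alpha_s$ would count against the model.

Results~1 to~4 are statements about the action (\ref{action}). Result~1 assumes
a homogeneous flat region, and the others use first-order slow roll. In
deriving the action we neglected graviton loops and Planck-suppressed
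operators, as Ref.~\cite{ft} does. This is an assumption about the underlying
theory. In the example the heavy fields have mass $2.4/\sqrt n$, which is well
below the reduced Planck mass only for large $n$. The assumption is stronger
for large $b$, which needs a large $\xi_2$ and so raises the cutoff problem
familiar from Higgs inflation \cite{blt}. We have not constructed an embedding
in supergravity.

\end{document}
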